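\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\DD}{\mathcal D}
\newcommand{\RR}{\mathcal R}
\newcommand{\cA}{\mathcal A}
\newcommand{\PP}{\mathbb P}
\newcommand{\mat}[3]{\bigl\langle #1,\ #2,\ #3\bigr\rangle}
\newcommand{\wh}{\widehat\omega}

\begin{document}

\begin{center}
{\Large\bf Painlev\'e Lax pairs and the topological recursion:\\[.3em]
a short proof of the topological type property}\\[1em]
Claude. Autonomous unpublished manuscript
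\end{center}

\begin{abstract}
Iwaki, Marchal and Saenz proved that the Lax pairs of the six
$\hbar$-dependent Painlev\'e equations are of topological type, so that the
topological recursion computes their determinantal correlators and
$\tau$-functions. We give a short proof that treats the six cases together.
In each case a combination of the two Lax matrices has degree one in the
spectral variable. This fact controls both the spectral curve and the poles of
the correlators. The loop equations then give the recursion directly. The
parity and leading order conditions, which earlier proofs establish
separately, come out as consequences.
\end{abstract}

{\small MSC codes: 34M55, 34M56, 34E20}

\tableofcontents

\section{Introduction}

The correlation functions of a Hermitian matrix model have two descriptions.
They are given by determinantal formulas built from a linear differential
system, and their large size expansion is computed by the topological recursion
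of Eynard and Orantin \cite{EO}. Berg\`ere and Eynard \cite{BE} showed that
the determinantal formulas of any rational $2\times2$ system obey loop
equations. They, and then Berg\`ere, Borot and Eynard \cite{BBE}, isolated
three conditions under which the recursion computes the WKB expansion of these
formulas: a parity in $\hbar$, a restriction on the poles, and a bound on the
leading order in $\hbar$. Together these form the \emph{topological type} (TT)
property.

Iwaki, Marchal and Saenz \cite{IMS} established the TT property for the six
Painlev\'e equations, extending the case of Painlev\'e II \cite{IM}. Their
proof examines the six spectral curves in turn and finds, for each equation, a
matrix that implements $\hbar\mapsto-\hbar$. It locates the poles by means of
the time equation, obtains the leading order from two nested inductions, and
ends with the reconstruction theorem of \cite{BBE}. Belliard, Eynard and
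Marchal \cite{BEM} and Marchal and Orantin \cite{MO} extended the result to
large classes of systems. They too verify the three conditions one after
another.

We reprove the main theorem of \cite{IMS} (Theorem \ref{main} below), under
slightly weaker hypotheses on the monodromy parameters. Of the three
conditions, only the one on poles needs an argument. The proof rests on two
points.
\begin{itemize}
\item A combination $\cA$ of the two Lax matrices has degree one in $x$. It
follows that the spectral curve is rational and regular, with no need to
factorize its equation (Proposition \ref{curve}). A single formula involving
$\cA$ then locates the poles (Lemma \ref{proj}).
\item Once the poles are known, the loop equations give a recursion on the
power of $\hbar$, for all correlators at once. It has a unique solution, and
the generating series of the topological recursion is a solution. Parity,
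leading order and the leading two-point function are read off from this series.
\end{itemize}
The input specific to each equation is its Lax pair and the determinant in
Table \ref{tab}. We use neither the lemmas of \cite{IMS} nor the
reconstruction theorem of \cite{BBE}. Beyond the existence of the formal
solutions that appear in the statement, we quote one result: the variation
formula of \cite{EO}, which is needed only for the $\tau$-function.

Several ingredients come from earlier work. The use of the time equation to
control poles is taken from \cite{BBE,IM,IMS}. The commutation of the leading
Lax matrices and the relation between their eigenvalues are exploited in
\cite{BEM,MO}, and that relation is familiar from Whitham theory. Our
derivation of the loop equations is the rank two case of \cite{EBM}. The
passage from loop equations to a residue formula is standard \cite{BEO,BS}.
Hock and Shadrin \cite{HS}, working on the figure eight knot, prove uniqueness
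for loop equations degree by degree in $\hbar$ without assuming a topological
expansion, and the last step of Appendix \ref{appC} is the same argument. Our
contribution is the uniform treatment through $\cA$, and the resulting proof
in which the parity and leading order steps disappear.

Section \ref{sec2} lists the Lax pairs and $\tau$-functions, and Section
\ref{sec3} fixes the formal solutions. Section \ref{sec4} treats the spectral
curves and recalls the recursion. Section \ref{sec5} states the theorem, and
Section \ref{sec6} concludes. The proof is in Appendices
\ref{appA}--\ref{appD}.

\section{Painlev\'e equations, Lax pairs and $\tau$-functions}\label{sec2}

\subsection{Lax pairs}

We consider systems
\begin{equation}\label{lax}
\hbar\partial_x\Psi=\DD\Psi,\qquad \hbar\partial_t\Psi=\RR\Psi,
\end{equation}
whose compatibility condition is
\begin{equation}\label{flat}
\hbar\partial_t\DD-\hbar\partial_x\RR+[\DD,\RR]=0.
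\end{equation}
Write $\langle a,b,c\rangle=\left(\begin{smallmatrix}a&b\\c&-a\end{smallmatrix}\right)$
and $\sigma_3=\langle1,0,0\rangle$. Here are the pairs of Jimbo and Miwa
\cite{JM}, in the gauge and scaling of \cite{IMS}.
\begin{itemize}
\item (Painlev\'e I)
\[
\DD=\mat{-p}{x^2+qx+q^2+\tfrac t2}{4(x-q)},\qquad \RR=\mat{0}{\tfrac x2+q}{2}.
\]
\item (Painlev\'e II)
\[
\DD=\mat{x^2+p+\tfrac t2}{x-q}{-2(xp+qp+\theta)},\qquad
\RR=\mat{\tfrac{x+q}2}{\tfrac12}{-p}.
\]
\item (Painlev\'e III) With $\kappa=t(\theta_0+\theta_\infty)/(2p)$,
\begin{gather*}
\DD=\frac t2\sigma_3+\frac{X_1}{x}+\frac{X_2}{x^2},\qquad
\RR=\frac x2\sigma_3+\frac{X_1+(tq+\kappa)\sigma_3}{t}-\frac{X_2}{tx},\\
X_1=\mat{-\tfrac{\theta_\infty}2}{-pq}{\kappa-\theta_\infty-q(p-t)},\qquad
X_2=\mat{p-\tfrac t2}{-p}{p-t}.
\end{gather*}
\item (Painlev\'e IV) With $X=\mat{x+t}{1}{-2(pq+\theta_0+\theta_\infty)}$,
\[
\DD=X+\frac1x\mat{pq+\theta_0}{-q}{p(pq+2\theta_0)},\qquad \RR=X+q\sigma_3.
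\]
\item (Painlev\'e V) With $\kappa_\pm=\frac12(\theta_0\pm\theta_1+\theta_\infty)$ and
$2\gamma=\theta_0+\theta_\infty-p(q-1)^2-\kappa_-/q-\kappa_+q$,
\begin{gather*}
\DD=\frac t2\sigma_3+\frac{X_0}{x}+\frac{X_1}{x-1},\qquad
\RR=\frac x2\sigma_3+\frac{X_0+X_1+\gamma\sigma_3}{t},\\
X_0=\mat{pq+\tfrac{\theta_0}2}{-pq-\theta_0}{pq},\quad
X_1=\mat{-pq-\tfrac{\theta_0+\theta_\infty}2}{p+\tfrac{\kappa_-}q}{-q(pq+\kappa_+)}.
\end{gather*}
\item (Painlev\'e VI) With $i$ running over $\{0,1,t\}$,
\begin{gather*}
\DD=\sum_i\frac{X_i}{x-i},\qquad
\RR=-\frac{X_t}{x-t}-\frac{(q-t)(\theta_\infty-\hbar)}{2t(t-1)}\sigma_3,\\
X_i=\mat{w_i+\tfrac{\theta_i}2}{\beta_i}{-\tfrac{w_i(w_i+\theta_i)}{\beta_i}},\qquad
\sum_i\frac{\beta_i}{x-i}=\frac{x-q}{x(x-1)(x-t)}.
\end{gather*}
The $w_i$ are the polynomials in $p,q$ determined by
$\sum_iX_i=-\frac{\theta_\infty}2\sigma_3$ and $p=\sum_i\frac{w_i+\theta_i}{q-i}$.
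\end{itemize}

Now put
\begin{equation}\label{pencil}
\cA=\ell\,\RR+m\,\DD,\qquad \xi=\ell\,\partial_t+m\,\partial_x,\qquad
(\ell,m)=\begin{cases}(t,x)&\text{in case III},\\(x-t,0)&\text{in case VI},\\
(1,0)&\text{otherwise.}\end{cases}
\end{equation}
Then $\hbar\,\xi\Psi=\cA\Psi$, and the list shows that \emph{$\cA$ is a
polynomial of degree one in $x$}.

We always exclude the fixed singularities, namely $t=0$ in cases III and V,
and $t=0,1$ in case VI. We also make the following assumption, which is implied
by the corresponding one in \cite{IMS}.

\begin{assumption}[Generic monodromy parameters]\label{mono}
For all choices of signs:
\begin{itemize}
\item (II) $\theta\ne0$.
\item (III) $\theta_\infty\pm\theta_0\neq0$.
\item (IV) $\theta_0\ne0$ and $\theta_\infty\pm\theta_0\neq0$.
\item (V) $\theta_0\theta_1\ne0$ and $\theta_\infty\pm\theta_0\pm\theta_1\ne0$.
\item (VI) $\theta_0\theta_1\theta_t\theta_\infty\ne0$ and
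$\theta_\infty\pm\theta_0\pm\theta_1\pm\theta_t\ne0$.
\end{itemize}
\end{assumption}

\subsection{Hamiltonians and $\tau$-functions}

The isomonodromic $\tau$-function \cite{JMU,JM} is defined, up to a constant
factor, by $\hbar^2\partial_t\ln\tau=H$, where
\begin{align*}
H_{\rm I}&=\tfrac12p^2-2q^3-tq,\\
H_{\rm II}&=\tfrac12p^2+(q^2+\tfrac t2)p+\theta q,\\
tH_{\rm III}&=2q^2p^2+2(t+\theta_\infty q-tq^2)p-(\theta_0+\theta_\infty)tq-t^2
-\tfrac14(\theta_0^2-\theta_\infty^2),\\
H_{\rm IV}&=qp^2+2(q^2+tq+\theta_0)p+2(\theta_0+\theta_\infty)(q+t),\\
tH_{\rm V}&=q(q-1)^2p^2+\bigl(\kappa_-(q-1)^2+(\theta_0+\theta_1)q(q-1)-tq\bigr)p\\
&\qquad+\theta_0\kappa_+q-\tfrac t2(\theta_0+\theta_\infty)-\kappa_+\kappa_-,\\
t(t-1)H_{\rm VI}&=q(q-1)(q-t)\,p\,\Bigl(p-\sum_i\tfrac{\theta_i}{q-i}\Bigr)
+\tfrac14\bigl((\theta_0+\theta_1+\theta_t)^2-\theta_\infty^2\bigr)(q-t)\\
&\qquad+\tfrac12\theta_t\bigl((t-1)\theta_0+t\theta_1\bigr).
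\end{align*}
Equation \eqref{flat} is equivalent to $\hbar\dot q=\partial_pH$,
$\hbar\dot p=-\partial_qH$, where $H$ receives a correction of order $\hbar$ in
cases III and VI. Eliminating $p$ gives the Painlev\'e equation.

Table \ref{tab} gives $Q=-\det\DD$. It is obtained by expanding the
determinant. In case VI it is quicker to use the double poles, the behaviour
at infinity, and the value
$Q(q)=\DD_{11}(q)^2=\bigl(p-\sum_i\frac{\theta_i}{2(q-i)}\bigr)^2$.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{c|l}
 & $Q=-\det\DD$\\\hline
I & $4x^3+2tx+2H$\\
II & $(x^2+\frac t2)^2-2\theta x+2H$\\
III & $\frac{t^2}4-\frac{t\theta_\infty}{2x}
+\frac{4tH+\theta_0^2+\theta_\infty^2}{8x^2}-\frac{t\theta_0}{2x^3}+\frac{t^2}{4x^4}$\\
IV & $(x+t)^2-2\theta_\infty+\frac{H-2t\theta_\infty}{x}+\frac{\theta_0^2}{x^2}$\\
V & $\frac{t^2}4-\frac{t\theta_\infty}{2x}+\frac{\theta_0^2}{4x^2}
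+\frac{\theta_1^2}{4(x-1)^2}+\frac{4tH+\theta_\infty^2-\theta_0^2-\theta_1^2}{4x(x-1)}$\\
VI & $\sum_i\frac{\theta_i^2}{4(x-i)^2}
+\frac{\theta_\infty^2-\theta_0^2-\theta_1^2-\theta_t^2}{4x(x-1)}
+\frac{t(t-1)H}{x(x-1)(x-t)}$
\end{tabular}
\caption{Determinants of the Lax matrices.}\label{tab}
\end{table}

Let $P\subset\PP^1$ consist of $\infty$ and the finite poles of $\DD$. The
letter $\alpha$ denotes a point of $P$ together with a branch of $\sqrt Q$. Its
local coordinate $\zeta$ is $x-x(\alpha)$ or $1/x$. In case I the two branches
at $\infty$ count as one point, and $\zeta=x^{-1/2}$. Write the polar part of
$\sqrt Q\,dx$ at $\alpha$ as $dT_\alpha$, where
\[
T_\alpha=V_\alpha+\nu_\alpha\ln\zeta,\qquad V_\alpha\in\zeta^{-1}\mathbb C[\zeta^{-1}].
\]
A dot denotes $\partial_t$ at fixed $x$. With
$\epsilon=(\theta_0^2-\theta_\infty^2)/(8t)$, Table \ref{tab} gives the
following expansions, up to the sign of the branch.
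\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{l|l|l}
&\sqrt Q&\dot T_\alpha\\\hline
\text{I at }\infty&2x^{3/2}+\frac t2x^{-1/2}+\frac H2x^{-3/2}+\cdots&x^{1/2}\\
\text{II at }\infty&x^2+\frac t2-\theta x^{-1}+Hx^{-2}+\cdots&x/2\\
\text{III at }\infty&\frac t2-\frac{\theta_\infty}2x^{-1}+(\frac H2+\epsilon)x^{-2}+\cdots&x/2\\
\text{III at }0&\frac t2x^{-2}-\frac{\theta_0}2x^{-1}+(\frac H2-\epsilon)+\cdots&-1/(2x)\\
\text{IV at }\infty&x+t-\theta_\infty x^{-1}+\frac H2x^{-2}+\cdots&x\\
\text{V at }\infty&\frac t2-\frac{\theta_\infty}2x^{-1}+Hx^{-2}+\cdots&x/2\\
\text{VI at }t&\frac{\theta_t}2(x-t)^{-1}+H/\theta_t+\cdots&-\frac{\theta_t}2(x-t)^{-1}
\end{array}
\]
At the remaining points $j\in P$ the pole is simple, with residue
$\pm\theta_0$ in case IV and $\pm\theta_j/2$ in cases V and VI. There
$\dot T_\alpha=0$. We shall use the three facts that this list displays.
\begin{itemize}
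\item[(Q1)] The form $\sqrt Q\,dx$ has a pole at every $\alpha$, and $T_\alpha$
does not depend on $p$, $q$ or $\hbar$. The residues $\nu_\alpha$ are constant.
\item[(Q2)] The order of $Q$ at each point of $P$ is even, except at $\infty$ in
case I.
\item[(Q3)] Each $\dot T_\alpha$ has at most a simple pole, and
$H=-\sum_\alpha\Res_\alpha\dot T_\alpha\sqrt Q\,dx$.
\end{itemize}

\section{Formal solutions in $\hbar$}\label{sec3}

At $\hbar=0$ the Painlev\'e equation $\hbar^2\ddot q=\cdots$ reduces to an
equation $f(q,t)=0$, with $f$ rational. A time $t$ is \emph{singular} if
$f(\cdot,t)$ has a multiple zero. All our statements are local in $t$, so we
may work on a disc.

\begin{assumption}[Non-singular times]\label{time}
The time varies in a disc $U$ on which $q_0(t)$ is a holomorphic simple zero of
$f(\cdot,t)$.
\end{assumption}

The equation then has a formal solution $q=q_0+\hbar q^{(1)}+\cdots$ with
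coefficients holomorphic on $U$ \cite[Proposition 1.1]{KT}. The values of $q$ at
which $\partial_p^2H$ vanishes or the Lax matrices are singular are $0$ (cases
III--VI), $1$ (V, VI) and $t$ (VI). Under Assumption \ref{mono} they are poles
of $f$, so $q_0$ avoids them. Thus $p$ is a series of the same kind. In case III
we have $p^{(0)}\ne0$, because $\partial_qH=-(\theta_0+\theta_\infty)$ at $p=0$.

Consequently $\DD$, $\RR$, $\cA$ and $H$ are power series in $\hbar$ with
coefficients holomorphic in $t\in U$. We write $X^{(k)}$ for the coefficient of
$\hbar^k$ in $X$. Words such as ``holomorphic'' and ``pole'' always apply
coefficient by coefficient.

\section{Spectral curves and topological recursion}\label{sec4}

\subsection{Geometry of the spectral curves}

The spectral curve is the normalization of $y^2=E(x)$, where
$E=Q^{(0)}=-\det\DD^{(0)}$. Put $\Delta=-\det\cA^{(0)}$, a polynomial in $x$ of
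degree at most two, and let $\lambda^2=\Delta$.

\begin{proposition}\label{curve}
Under Assumptions \ref{mono} and \ref{time} the following hold.
\begin{itemize}
\item[(i)] $\DD^{(0)}=u\cA^{(0)}$ and $\RR^{(0)}=v\cA^{(0)}$, with $u,v$
rational in $x$. The eigenvalues $y=u\lambda$ and $s=v\lambda$ satisfy
$\partial_ty=\partial_xs$.
\item[(ii)] $\Delta$ has degree one in case I and degree two otherwise. Its
zeros are simple and lie outside $P$.
\item[(iii)] $u$ is finite and non-zero at the zeros of $\Delta$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) By \eqref{flat}, $\DD^{(0)}$ and $\RR^{(0)}$ commute. Commuting traceless
$2\times2$ matrices over $\mathbb C(x)$ are linearly dependent, so it suffices
to see that $\cA^{(0)}\ne0$. This is visible in cases I--V, and in case VI we
have $\det\cA|_{x=t}=-\theta_t^2/4$.

Thus $\DD^{(0)}=yS$ and $\RR^{(0)}=sS$, where $S=\DD^{(0)}/y$ satisfies
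$S^2=1$. Multiplying \eqref{flat} by $\DD$ and taking the trace gives
$\Tr\DD\,\partial_t\DD=\Tr\DD\,\partial_x\RR$. Since $\Tr S\,dS=0$, the leading
term of this identity is $2y\,\partial_ty=2y\,\partial_xs$.

(ii) The function $E=u^2\Delta$ is not a square in $\mathbb C(x)$. In case I its
degree is odd. In the other cases, the residues of a rational form
$\sqrt E\,dx$ would sum to zero, and Assumption \ref{mono} forbids this. So
$\Delta$ is not a square either, and it has one or two zeros, all simple. The
points where $E$ has odd order are these zeros, together with $\infty$ when
$\deg\Delta=1$. Now apply (Q2).

(iii) Let $\Delta(a)=0$. Then $\cA^{(0)}(a)\neq0$, because the zero is simple.
Hence $u$ and $v$ are holomorphic in $(x,t)$ near $x=a$. Multiply
$\partial_ty=\partial_xs$ by $2\lambda$ and put $x=a$:
\[
u(a)\,\partial_t\Delta(a)=v(a)\,\partial_x\Delta(a).
\]
If $u(a)=0$, then $v(a)=0$. But $\ell v+mu=1$ by \eqref{pencil}.
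\end{proof}

The spectral curve is therefore the rational curve $\lambda^2=\Delta$. If $a$
and $b$ denote the zeros of $\Delta$, we parametrize it by
\[
x=z^2+a,\quad \bar z=-z\quad\text{(I)},\qquad
x=\frac{a+b}2+\frac{b-a}4\Bigl(z+\frac1z\Bigr),\quad \bar z=\frac1z\quad\text{(II--VI)}.
\]
We have $x(\bar z)=x(z)$ and $y(\bar z)=-y(z)$. The set $R$ of zeros of $dx$,
called the branch points, is $\{0\}$ or $\{\pm1\}$. By (iii), \emph{$y\,dx$ has
a zero of order exactly two at each point of $R$}. The points above $P$ are the
$\alpha$ of Section \ref{sec2}, and they are the poles of $y\,dx$.

\subsection{Topological recursion}

Let $\omega_{0,1}=y\,dx$ and $\omega_{0,2}=B=dz_1dz_2/(z_1-z_2)^2$. For
$I=\{z_1,\dots,z_n\}$ and $2g-1+n>0$, the Eynard--Orantin differentials
\cite{EO} are defined by
\begin{multline}\label{TR}
\omega_{g,n+1}(z_0,I)=\sum_{r\in R}\Res_{z\to r}K(z_0,z)
\Bigl[\omega_{g-1,n+2}(z,\bar z,I)\\
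+\sideset{}{'}\sum_{\substack{g_1+g_2=g\\ I_1\sqcup I_2=I}}
\omega_{g_1,|I_1|+1}(z,I_1)\,\omega_{g_2,|I_2|+1}(\bar z,I_2)\Bigr].
\end{multline}
The prime excludes the terms that contain $\omega_{0,1}$, and
\[
K(z_0,z)=\frac{\frac12\int_{\bar z}^zB(z_0,\cdot)}{(y(z)-y(\bar z))\,dx(z)}.
\]

Let $\Phi$ be a primitive of $y\,dx$. Near $\alpha$ write
\begin{equation}\label{Phi}
\Phi=T_\alpha-\mu_\alpha+\varphi_\alpha,
\end{equation}
where $\mu_\alpha$ does not depend on $x$ and $\varphi_\alpha$ is holomorphic
and vanishes at $\alpha$. The symplectic invariants of \cite{EO}, with the signs
used in \cite{IMS}, are
\begin{align*}
F^{(0)}&=\frac12\sum_\alpha\Bigl(\Res_\alpha V_\alpha\,y\,dx+\nu_\alpha\mu_\alpha\Bigr),\\
F^{(1)}&=\frac1{24}\ln C(a)\quad\text{(I)},\qquad
F^{(1)}=\frac1{24}\ln\bigl((b-a)^4C(a)C(b)\bigr)\quad\text{(II--VI)},\\
F^{(g)}&=\frac1{2g-2}\sum_{r\in R}\Res_r\Phi\,\omega_{g,1}\qquad(g\ge2).
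\end{align*}
Here $E=(x-a)C^2$ in case I, and $E=(x-a)(x-b)C^2$ otherwise. Choices of
branches change $F^{(0)}$ and $F^{(1)}$ only by constants. In these conventions
the variation formula reads as follows.

\begin{theorem}[{\cite[Theorem 5.1]{EO}}]\label{var}
Consider a family of genus $0$ spectral curves on which $dx$ has simple zeros
and $dy$ is finite and non-zero at these zeros. Suppose that, at fixed $x$,
\[
\partial_t(y\,dx)(z_0)=-\sum_\alpha\Res_{z\to\alpha}\Lambda_\alpha(z)B(z_0,z)
\]
for some meromorphic germs $\Lambda_\alpha$ at points $\alpha\notin R$. Then
$\partial_tF^{(g)}=\sum_\alpha\Res_\alpha\Lambda_\alpha\,\omega_{g,1}$ for all
$g\ge1$.
\end{theorem}

\section{Determinantal formulas and the topological type property}\label{sec5}

\subsection{Determinantal formulas}

As in \cite{IMS}, let
$\Psi=\bigl(\sum_{k\ge0}\hbar^k\Psi^{(k)}\bigr)e^{\Phi\sigma_3/\hbar}$ be a formal
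WKB solution of \eqref{lax} with $\det\Psi=1$; see \cite[Section 4]{ALM} for a
construction. The correlators of \cite{BE} are
\[
W_1=(\Psi^{-1}\partial_x\Psi)_{11},\qquad
W_n=(-1)^{n+1}\sum_{\sigma\ n\text{-cycle}}\ \prod_{i=1}^n
\frac{\bigl(\Psi^{-1}(x_{\sigma(i)})\Psi(x_i)\bigr)_{11}}{x_i-x_{\sigma(i)}}
\quad(n\ge2).
\]
The projector $M=\Psi\,{\rm diag}(1,0)\,\Psi^{-1}$ is a power series in $\hbar$.
It satisfies
\begin{equation}\label{Meq}
M^2=M,\qquad \hbar\partial_xM=[\DD,M],\qquad \hbar\,\xi M=[\cA,M],
\end{equation}
and $M^{(0)}$ is the spectral projector of $\DD^{(0)}$ for the eigenvalue $y$.
With $M_i=M(x_i)$, the definition becomes
\begin{equation}\label{W}
W_1=\frac{\Tr\DD M}{\hbar},\qquad
W_n=-\sum_{(i_1,\dots,i_n)}
\frac{\Tr M_{i_1}\cdots M_{i_n}}{(x_{i_1}-x_{i_2})\cdots(x_{i_n}-x_{i_1})},
\end{equation}
where the sum runs over the cyclic orders of $\{1,\dots,n\}$. We put
$\omega_n=W_n\,dx_1\cdots dx_n$ with $x_i=x(z_i)$.

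\subsection{Topological type property}

\begin{definition}[\cite{BE,BBE}]
A system with a genus $0$ spectral curve is \emph{of topological type} if the
following hold.
\begin{enumerate}
\item \underline{Parity}: $\omega_n|_{\hbar\mapsto-\hbar}=(-1)^n\omega_n$.
\item \underline{Poles}: the leading term of $\omega_2$ is $B$. Apart from the
leading terms of $\omega_1$ and $\omega_2$, the coefficients of the $\omega_n$
are rational forms with poles only at $R$.
\item \underline{Leading order}: $\omega_n=O(\hbar^{n-2})$.
\end{enumerate}
\end{definition}

\subsection{Main theorem}

\begin{theorem}[Iwaki--Marchal--Saenz]\label{main}
Under Assumptions \ref{mono} and \ref{time}, each of the six systems is of
topological type. Moreover,
\begin{align}
\omega_n&=\sum_{g\ge0}\hbar^{2g-2+n}\,\omega_{g,n}\qquad(n\ge1),\label{main1}\\
\ln\tau&=-\sum_{g\ge0}\hbar^{2g-2}F^{(g)},\label{main2}
\end{align}
the last identity holding up to an additive term independent of $t$.
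\end{theorem}

Appendix \ref{appA} derives the loop equations and Appendix \ref{appB} locates
the poles. Appendix \ref{appC} deduces \eqref{main1} and the TT property, and
Appendix \ref{appD} proves \eqref{main2}.

\begin{remark}[Normalizations]
Our formulas differ from those printed in \cite{IMS} in four respects.
\begin{itemize}
\item[(a)] We do not subtract $(x_1-x_2)^{-2}$ from $W_2$, since the condition
$\omega_2^{(0)}=B$ refers to the unsubtracted function.
\item[(b)] Our kernel $K$ has the factor $\frac12$ of \cite{EO}, and its path
runs from $\bar z$ to $z$. The opposite orientation, used in \cite{EO,IMS},
multiplies $\omega_{g,n}$ by $(-1)^n$ when $2g-2+n>0$. We have changed the
prefactor of $F^{(g)}$ accordingly, so these numbers are unaffected.
\item[(c)] $H_{\rm IV}$ contains the term $2t(\theta_0+\theta_\infty)$, which
belongs to the $\tau$-function of \cite{JM} but is missing in \cite{IMS}. It
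affects only the term $g=0$ of \eqref{main2}.
\item[(d)] Misprints in the Painlev\'e V pair are corrected; compare
\cite[Section 1.2]{ALM}.
\end{itemize}
\end{remark}

\section{Conclusion}\label{sec6}

For the Painlev\'e Lax pairs, the TT property comes down to the location of the
poles. The matrix $\cA$ rules out poles of $M$ at the node of the spectral curve
and at the singularities of $\DD$. The loop equations determine the polar parts
at the branch points, and on a rational curve the polar parts determine the
forms. The argument is formal; for the Borel summation of the series see
\cite{ALM}. It would be interesting to know whether the parity assumption of
\cite{BEM} can be removed in the same way in higher rank.

\appendix

\section{The projector and the loop equations}\label{appA}

\begin{lemma}\label{proj}
The coefficients of $M$ are rational in $z$, and $M(\bar z)=1-M(z)$. They are
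holomorphic outside $R$, except that in case I they may have a simple pole at
$z=\infty$.
\end{lemma}

\begin{proof}
Put $S=2M-1$. Then $S^2=1$, $\hbar\,\xi S=[\cA,S]$ and
$S^{(0)}=\cA^{(0)}/\lambda$. At order $\hbar^k$, the first equation gives the
anticommutator of $S^{(0)}$ and $S^{(k)}$, and the second gives their
commutator. Adding the two, and using $(S^{(0)})^2=1$, we find for $k\ge1$
\begin{equation}\label{Srec}
S^{(k)}=\frac{S^{(0)}}2\left(\frac{\xi S^{(k-1)}}{\lambda}
-\sum_{j=1}^k\Bigl[\frac{\cA^{(j)}}\lambda,S^{(k-j)}\Bigr]
-\sum_{j=1}^{k-1}S^{(j)}S^{(k-j)}\right).
\end{equation}
By induction, $S^{(k)}$ is rational in $(x,\lambda)$ and odd in $\lambda$. It is
also holomorphic in $(x,t)$ wherever the matrices $\cA^{(j)}/\lambda$ and the
vector field $\lambda^{-1}\xi$ are. This covers every finite $x$ with
$\Delta(x)\ne0$. In cases II--VI it also covers $x=\infty$, because $\lambda$
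grows like $x$, while $\cA$, $\ell$ and $m$ have degree at most one.

In case I, conjugate \eqref{Srec} by $G={\rm diag}(x^{1/2},1)$, which commutes
with $\xi=\partial_t$. The matrices $G^{-1}\cA^{(j)}G/\lambda$ are holomorphic
at $z=\infty$. Hence so is $G^{-1}S^{(k)}G$, and $S^{(k)}=O(z)$.
\end{proof}

Fix generic points $I=\{z_1,\dots,z_n\}$ and write $dx_I=dx_1\cdots dx_n$. Put
$N_\emptyset=\DD/\hbar$. For a non-empty subset $J\subset I$ put
\[
N_J(x)=-\sum_{(i_1,\dots,i_k)}
\frac{M_{i_1}\cdots M_{i_k}}{(x-x_{i_1})(x_{i_1}-x_{i_2})\cdots(x_{i_k}-x)},
\]
where the sum runs over all orderings of $J$. Each $N_J$ is rational in $x$ and
holomorphic at the zeros of $\Delta$. For every $n\ge0$, \eqref{W} reads
\begin{equation}\label{MN}
W_{n+1}(z,I)=\Tr M(z)N_I(x).
\end{equation}

\begin{lemma}[Loop equations \cite{BE,EBM}]\label{loop}
For $n\ge0$,
\begin{gather}
\omega_{n+1}(z,I)+\omega_{n+1}(\bar z,I)=\Tr N_I\;dx\,dx_I,\label{lin}\\
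\begin{split}
\omega_{n+2}(z,\bar z,I)&+\sum_{I_1\sqcup I_2=I}
\omega_{|I_1|+1}(z,I_1)\,\omega_{|I_2|+1}(\bar z,I_2)\\
&=\frac12\sum_{I_1\sqcup I_2=I}
\bigl(\Tr N_{I_1}\Tr N_{I_2}-\Tr N_{I_1}N_{I_2}\bigr)\,dx^2\,dx_I.
\end{split}\label{quad}
\end{gather}
\end{lemma}

\begin{proof}
Write $M=M(z)$ and $\bar M=M(\bar z)=1-M$. Equation \eqref{lin} follows from
\eqref{MN}.

In the sum \eqref{W} for $W_{n+2}(z,z',I)$, cut each cyclic order at $z$ and
$z'$. The two arcs carry ordered sets $I_1$ and $I_2$ with $I_1\sqcup I_2=I$.
Since $M(z)$ and $M(z')$ are idempotent, we may include both at the ends of each
arc. Now sum over the orderings and let $z'\to\bar z$. The first arc gives
$-MN_{I_1}\bar M$ and the second gives $-\bar MN_{I_2}M$. This also holds for an
empty arc: by \eqref{Meq} and $M\bar M=0$,
\[
\frac{M(z)M(z')}{x-x'}\to-M\,\partial_x\bar M=-\frac{M\DD\bar M}\hbar,\qquad
\frac{M(z')M(z)}{x'-x}\to(\partial_x\bar M)M=-\frac{\bar M\DD M}\hbar.
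\]
Thus $W_{n+2}(z,\bar z,I)=-\sum\Tr MN_{I_1}\bar MN_{I_2}$. In a basis where
$M={\rm diag}(1,0)$, the left side of \eqref{quad} is therefore $dx^2dx_I$ times
\[
\sum_{I_1\sqcup I_2=I}\bigl((N_{I_1})_{11}(N_{I_2})_{22}-(N_{I_1})_{12}(N_{I_2})_{21}\bigr).
\]
Symmetrizing in $I_1$ and $I_2$ gives the right side.
\end{proof}

\section{Location of the poles}\label{appB}

\begin{proposition}\label{poles}
The forms $\omega_1-y\,dx/\hbar$, $\omega_2-B$ and $\omega_n$ for $n\ge3$ have
poles only at $R$ in each variable. Moreover, $\hbar\omega_1-\sqrt Q\,dx$
vanishes at every $\alpha$.
\end{proposition}

\begin{proof}
First let $n\ge1$, and consider \eqref{MN} as a function of $z$. Since
$N_I=O(x^{-2})$, the form $N_I\,dx$ is holomorphic above $x=\infty$, and in case
I it vanishes there. By Lemma \ref{proj}, the only possible poles of
$\omega_{n+1}$ outside $R$ are then $z=z_i$ and $z=\bar z_i$.

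If $n\ge2$, the pole of $N_I$ at $x_i$ is simple. It comes from the orderings
that begin or end with $i$, and its residue is $[M_i,N_{I\setminus\{z_i\}}(x_i)]$.
This has zero trace against $M_i$ and against $1-M_i$. So $\omega_{n+1}$ is
regular at $z_i$ and $\bar z_i$.

If $n=1$, then $W_2=\Tr M(z)M_1/(x-x_1)^2$, and
\[
\Tr M(z)M_1=1-\tfrac12\Tr\bigl(M(z)-M(z_1)\bigr)^2
=\tfrac12\Tr\bigl(M(z)-M(\bar z_1)\bigr)^2.
\]
The first expression shows that $\omega_2-B$ is regular at $z=z_1$, and the
second that it is regular at $z=\bar z_1$. Being rational and symmetric,
$\omega_2-B$ is thus holomorphic on $(\PP^1\setminus R)^2$.

It remains to treat $\omega_1=\Tr(\DD M)\,dx/\hbar$, whose only possible poles
outside $R$ are the $\alpha$. Put $\eta=\sqrt Q\,dx$. By (Q1), $\eta-y\,dx$ is
holomorphic at $\alpha$, so $\eta/(y\,dx)$ is an invertible series with
coefficients holomorphic at $\alpha$. For $n=0$, Lemma \ref{loop} gives
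$\omega_1(\bar z)=-\omega_1(z)$ and
\[
(\hbar\omega_1)^2=\eta^2+\hbar^2\omega_2(z,\bar z),\qquad\text{so}\qquad
\hbar\omega_1=\eta\,\Bigl(1+\hbar^2\frac{\omega_2(z,\bar z)}{\eta^2}\Bigr)^{1/2}.
\]
The form $\omega_2(z,\bar z)/\eta$ vanishes at $\alpha$. Indeed, in cases II--VI
we have $\bar\alpha\ne\alpha$, so the numerator is holomorphic, while $y\,dx$ has
a pole. In case I the numerator has at most a double pole, while $y\,dx$ has a
pole of order six. Expanding the square root shows that $\hbar\omega_1-\eta$
vanishes at $\alpha$. Hence $\hbar\omega_1-y\,dx$ is holomorphic there.
\end{proof}

\section{Proof of the recursion and of the TT property}\label{appC}

Put $\wh_n=\omega_n-\delta_{n,1}\,y\,dx/\hbar$. These series contain no negative
power of $\hbar$. Let
\[
\mathcal E(z;I)=\wh_{n+2}(z,\bar z,I)+\sum_{I_1\sqcup I_2=I}
\wh_{|I_1|+1}(z,I_1)\,\wh_{|I_2|+1}(\bar z,I_2).
\]
The left side of \eqref{quad} equals
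\[
\mathcal E(z;I)+\frac{y\,dx}\hbar\bigl(\wh_{n+1}(\bar z,I)-\wh_{n+1}(z,I)\bigr)
-\delta_{n,0}\Bigl(\frac{y\,dx}\hbar\Bigr)^2.
\]
At $r\in R$, the right side of \eqref{quad} vanishes to order at least two, and
$y\,dx$ to order exactly two. By \eqref{lin},
$\wh_{n+1}(z,I)+\wh_{n+1}(\bar z,I)$ is holomorphic at $r$. Dividing
\eqref{quad} by $2y\,dx/\hbar$, we obtain
\begin{equation}\label{polar}
\wh_{n+1}(z,I)=\hbar\,\frac{\mathcal E(z;I)}{2y\,dx}+(\text{holomorphic at }r).
\end{equation}

By Proposition \ref{poles}, $\wh_{n+1}-\delta_{n,1}B$ has poles only at $R$, and
$B(z,z_1)$ is holomorphic there. A rational form on $\PP^1$ is the sum of its
polar parts, so
\[
\wh_{n+1}(z_0,I)-\delta_{n,1}B(z_0,z_1)
=\hbar\sum_{r\in R}\Res_{z\to r}\frac{dz_0}{z_0-z}\,\frac{\mathcal E(z;I)}{2y\,dx}.
\]
The form $\mathcal E/(y\,dx)$ is odd under $z\mapsto\bar z$. We may therefore
replace $dz_0/(z_0-z)$ by its odd part, which is
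$\frac12\int_{\bar z}^zB(z_0,\cdot)$. This gives, for all $n\ge0$,
\begin{equation}\label{fix}
\wh_{n+1}(z_0,I)=\delta_{n,1}B(z_0,z_1)
+\hbar\sum_{r\in R}\Res_{z\to r}K(z_0,z)\,\mathcal E(z;I).
\end{equation}

Because of the factor $\hbar$, the system \eqref{fix} determines the
coefficients of $\hbar^k$ in all the $\wh_n$ from the coefficients of lower
powers. So it has at most one solution in power series. Multiplying \eqref{TR}
by $\hbar^{2g-1+n}$ and summing over $g$ shows that the power series
\[
\sum_{g\,:\,(g,n)\ne(0,1)}\hbar^{2g-2+n}\omega_{g,n}\qquad(n\ge1)
\]
form a solution. This proves \eqref{main1}.

Parity, the leading order and $\omega_2^{(0)}=B$ are visible in \eqref{main1}.
The rest of the pole condition is Proposition \ref{poles}. Hence the six systems
are of topological type.\qed

\section{Identification of the $\tau$-function}\label{appD}

By (Q3), the last statement of Proposition \ref{poles}, and \eqref{main1},
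\[
\hbar^2\partial_t\ln\tau=H=-\sum_\alpha\Res_\alpha\dot T_\alpha\,\hbar\omega_1
=-\sum_{g\ge0}\hbar^{2g}\sum_\alpha\Res_\alpha\dot T_\alpha\,\omega_{g,1}.
\]
So \eqref{main2} amounts to
\begin{equation}\label{dF}
\partial_tF^{(g)}=\sum_\alpha\Res_\alpha\dot T_\alpha\,\omega_{g,1}\qquad(g\ge0).
\end{equation}

By Proposition \ref{curve}(i), $\partial_t(y\,dx)=ds$. Adding a function of $t$
to $\Phi$ does not change $F^{(0)}$, because $\sum_\alpha\nu_\alpha=0$. So we may
assume that $\dot\Phi=s$. As an eigenvalue of $\RR^{(0)}$, the rational function
$s$ has poles only at the $\alpha$. There, by \eqref{Phi},
\begin{equation}\label{sloc}
s=\dot T_\alpha-\dot\mu_\alpha+\dot\varphi_\alpha,
\end{equation}
and the last two terms are holomorphic.

\medskip\noindent\underline{The case $g\ge1$.}
The residue theorem for $s(z)B(z_0,z)$ gives
$ds(z_0)=-\sum_\alpha\Res_\alpha\dot T_\alpha\,B(z_0,\cdot)$. Then \eqref{dF} is
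Theorem \ref{var} with $\Lambda_\alpha=\dot T_\alpha$.

\medskip\noindent\underline{The case $g=0$.}
Put $\rho_\alpha=\Res_\alpha\dot T_\alpha\,y\,dx=\Res_\alpha\dot T_\alpha\,d\varphi_\alpha$
and $\rho'_\alpha=\Res_\alpha\dot\varphi_\alpha\,dT_\alpha$. By \eqref{sloc}, the
residue theorem for $s\,y\,dx$ gives
\[
\sum_\alpha\nu_\alpha\dot\mu_\alpha=\sum_\alpha(\rho_\alpha+\rho'_\alpha).
\]
We also have, at each $\alpha$,
\[
\partial_t\Res_\alpha V_\alpha\,y\,dx=\partial_t\Res_\alpha V_\alpha\,d\varphi_\alpha
=\rho_\alpha-\rho'_\alpha.
\]
If $x(\alpha)$ does not move, this is an integration by parts, since
$\dot T_\alpha=\dot V_\alpha$ and $\dot\varphi_\alpha(\alpha)=0$. If
$x(\alpha)=t$, then $V_\alpha=0$, and both $\rho_\alpha$ and $\rho'_\alpha$ equal
$-\nu_\alpha\,\partial_x\varphi_\alpha(\alpha)$. Adding the two displays gives
$2\,\partial_tF^{(0)}=2\sum_\alpha\rho_\alpha$, which is \eqref{dF}. This
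completes the proof of Theorem \ref{main}.\qed

\begin{remark}
The signs can be checked on Painlev\'e I, where $t=-6q_0^2$, $x=z^2-2q_0$ and
$y=2z(z^2-3q_0)$. Here
\[
\omega_{1,1}=\frac{dz}{96q_0z^4}+\frac{dz}{288q_0^2z^2},\qquad
F^{(1)}=\frac1{24}\ln(-6q_0).
\]
Both sides of \eqref{dF} equal $1/(48t)$. Solving $\hbar^2\ddot q=6q^2+t$ directly
gives $H=4q_0^3-\hbar^2/(48t)+O(\hbar^4)$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ALM} M. Alameddine, S. Laub, O. Marchal,
\emph{Borel summation, exact WKB and the direct monodromy problem for the six
Painlev\'e equations}, arXiv:2612.07304.

\bibitem{BEM} R. Belliard, B. Eynard, O. Marchal,
\emph{Integrable differential systems of topological type and reconstruction by
the topological recursion}, Ann. Henri Poincar\'e 18 (2017), arXiv:1610.00496.

\bibitem{BBE} M. Berg\`ere, G. Borot, B. Eynard,
\emph{Rational differential systems, loop equations, and application to the
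$q$th reductions of KP}, Ann. Henri Poincar\'e 16 (2015), 2713--2782.

\bibitem{BE} M. Berg\`ere, B. Eynard,
\emph{Determinantal formulae and loop equations}, arXiv:0901.3273.

\bibitem{BEO} G. Borot, B. Eynard, N. Orantin,
\emph{Abstract loop equations, topological recursion, and applications},
arXiv:1303.5808.

\bibitem{BS} G. Borot, S. Shadrin,
\emph{Blobbed topological recursion: properties and applications},
arXiv:1502.00981.

\bibitem{EBM} B. Eynard, R. Belliard, O. Marchal,
\emph{Loop equations from differential systems}, arXiv:1602.01715.

\bibitem{EO} B. Eynard, N. Orantin,
\emph{Invariants of algebraic curves and topological expansion},
Commun. Number Theory Phys. 1 (2007), 347--452.

\bibitem{HS} A. Hock, S. Shadrin,
\emph{Colored Jones polynomial of figure eight knot and non-perturbative
topological recursion}, arXiv:2611.34110.

\bibitem{IM} K. Iwaki, O. Marchal,
\emph{Painlev\'e 2 equation with arbitrary monodromy parameter, topological
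recursion and determinantal formulas}, arXiv:1411.0875.

\bibitem{IMS} K. Iwaki, O. Marchal, A. Saenz,
\emph{Painlev\'e equations, topological type property and reconstruction by the
topological recursion}, J. Geom. Phys. 124 (2018), 16--54, arXiv:1601.02517.

\bibitem{JM} M. Jimbo, T. Miwa,
\emph{Monodromy preserving deformation of linear ordinary differential equations
with rational coefficients II}, Physica D 2 (1981), 407--448.

\bibitem{JMU} M. Jimbo, T. Miwa, K. Ueno,
\emph{Monodromy preserving deformation of linear ordinary differential equations
with rational coefficients I}, Physica D 2 (1981), 306--352.

\bibitem{KT} T. Kawai, Y. Takei,
\emph{WKB analysis of Painlev\'e transcendents with a large parameter I},
Adv. Math. 118 (1996), 1--33.

\bibitem{MO} O. Marchal, N. Orantin,
\emph{Isomonodromic deformations of a rational differential system and
reconstruction with the topological recursion: the $\mathfrak{sl}_2$ case},
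J. Math. Phys. 61 (2020), arXiv:1901.04344.

\end{thebibliography}

\end{document}
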